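\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bH}{\mathbb H}
\newcommand{\bD}{\mathbb D}
\newcommand{\BP}{\mathbf P}
\newcommand{\BJ}{\mathbf J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\pr}{\mathrm{prim}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Spec}{Spec}
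\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}

\title{BV Algebras and Period Integrals of Arbitrary Algebraic Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the BV (Batalin--Vilkovisky) description of period integrals from smooth complete intersections to all complex algebraic varieties, as conjectured by J.-S.~Park and J.~Park.

Let $X\subset\BP^n$ be any smooth projective variety. From the first $N$ stages of a Tate resolution of its equations, with $N$ odd, we build a BV algebra of polynomials in finitely many variables. For $N\ge\dim X$ it realizes the primitive cohomology of $X$ in every degree, the Hodge filtration, the cup product polarization in the middle degree, and the period integrals. The bound on $N$ is optimal for every irregular variety. We deduce a convergent formula for the periods of every embedded deformation of $X$. A logarithmic version realizes the cohomology, Deligne's Hodge filtration and the periods of an arbitrary variety, which need not be smooth, complete or quasi-projective.
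\end{abstract}

\tableofcontents

\section{Introduction}

Our aim is to express the cohomology, the Hodge filtration and the period integrals of any complex variety through one polynomial in finitely many graded variables. For a smooth projective hypersurface $G=0$ this was done by J.-S.~Park and J.~Park \cite{PP}, using the Dwork polynomial $yG(x)$ and the theory of Griffiths \cite{Gr}. At the end of their introduction they conjectured that their theory extends to all algebraic varieties. Kim, Park and Park \cite{KPP} treated smooth complete intersections by means of the Dwork potential $\sum y_iG_i(x)$. We show that this potential gives the wrong Hodge filtration in general, determine how far it has to be corrected, and prove the conjecture in the form of Theorems \ref{A} and \ref{B}.

\subsection{Main theorems}\label{ss:main}

Let $\cA=\Lambda[q^\mu,p_\mu]$ be a $\Z$-graded super-commutative polynomial ring in finitely many variables over a $\C$-algebra $\Lambda$. We call $q^\mu$ and $p_\mu$ \emph{conjugate} and require $|q^\mu|+|p_\mu|=-1$. The \emph{weight} of a monomial is its number of factors $p_\mu$. We write $\cA_{(w)}$ for the part of weight $w$ and $F_w\cA$ for the part of weight $\le w$, and also use $F_w$ for the induced filtration on cohomology. Put
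\[
\Delta=\sum_\mu\frac{\partial}{\partial q^\mu}\frac{\partial}{\partial p_\mu},\qquad
\ell_2(u,v)=\Delta(uv)-\Delta(u)v-(-1)^{|u|}u\Delta(v).
\]

\begin{definition}
A \emph{polynomial BV algebra} is such a ring with an element $S$ of degree $0$ and weight $1$, the \emph{action}, satisfying $\Delta S=\ell_2(S,S)=0$. We set $Q=\ell_2(S,\cdot)$ and $K=Q+\Delta$.
\end{definition}

The conditions on $S$ give $K=e^{-S}\Delta e^S$, so $K^2=0$. The derivation $Q$ preserves the weight and $\Delta$ lowers it by one. Hence $Q^2=\Delta^2=Q\Delta+\Delta Q=0$, and we have a BV algebra in the sense of \cite{PP}.

Let $X\subset\BP^n$ be smooth and connected of dimension $m$, where $1\le m<n$, and fix an odd $N\ge1$. Apply the procedure of Tate \cite{Ta} to $\C[x_0,\dots,x_n]$: adjoin variables $\xi$ of degree $-1$ whose differentials $\delta\xi$ are equations of $X$, then variables of degree $-2$ which kill the cohomology in degree $-1$, and so on. We stop after the variables of degree $-N$. Adjoin also one variable $c_I$ of degree $|I|-1$ for each $I\subset\{0,\dots,n\}$, written antisymmetrically in its indices, with
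\[
\delta c_\emptyset=\sum_ix_ic_i-1,\qquad \delta c_I=\sum_ix_ic_{iI}\quad(I\ne\emptyset).
\]
Let $q^\mu$ run over all of $x,\xi,c$, and define
\begin{equation}\label{action}
\cA_X=\C[q^\mu,p_\mu],\qquad S=\sum_\mu p_\mu\,\delta q^\mu .
\end{equation}
The terms of $S$ which come from the $\xi$ of degree $-1$ form the Dwork potential.

There is a third grading, the \emph{charge}, given by $\ch x_i=1$, $\ch\xi=\ch\delta\xi>0$, $\ch c_I=-|I|$ and $\ch p_\mu=-\ch q^\mu$. If $n_j$ of the $\xi$ have degree $-j$, we put
\[
e=n_N-n_{N-1}+\dots+n_1-(n-m),\qquad g=-Ne,\qquad \chi=-(n+1)-\sum_\xi(-1)^{|\xi|}\ch\xi .
\]
For a hypersurface of degree $d$ we get $g=0$, and $\chi=d-n-1$ is the background charge of \cite{PP}. Let $L$ be the Lefschetz operator and $\cF^\bullet$ the Hodge filtration. For $j\ge0$ put
\[
\bH^j=\ker\bigl(L:H^{m+j}(X,\C)\to H^{m+j+2}(X,\C)\bigr)=L^jH^{m-j}_\pr(X,\C).
\]

\begin{theorem}\label{A}
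Let $N\ge m$. Then \eqref{action} is a polynomial BV algebra with the following properties.

(a) For $j\ge0$ there is an isomorphism $J:H_K^{g+j}(\cA_X)\to\bH^j$. For $j<0$ we have $H_K^{g+j}(\cA_X)\simeq H_\pr^{m+1+j}(X,\C)$.

(b) If $N>m$ and $0\le w\le m$, the part of $H_Q^g(\cA_X)$ of charge $\chi$ and weight $w$ is isomorphic to $H_\pr^{m-w,w}(X)$.

(c) The map $J$ carries $F_w$ onto $\cF^{m-w}\cap\bH^j$, for all $w$ and all $j\ge0$.

(d) There is an explicit bilinear form on $\cA_X$ with $\langle Ku,v\rangle=\pm\langle u,Kv\rangle$ which induces the cup product polarization of $\bH^0=H^m_\pr(X,\C)$.

(e) For each $(m+j)$-cycle $\gamma$ of $X$, the period integral $\int_\gamma:\bH^j\to\C$ is induced by a cochain map $\cC_\gamma$ on $(\cA_X,K)$. It is given by integrating $e^Su$ over an explicit chain; see \eqref{path}.
\end{theorem}

The shift $g$ can be removed by adjoining free variables (Remark \ref{shift}). For a complete intersection the $c_I$ can be omitted, and we get back the algebras of \cite{PP,KPP} (subsection \ref{ss:dwork}). The pairing in (d) is compatible with $K$ itself, whereas the residue pairing of \cite{PP} is compatible only with $Q$. For higher residue pairings on Calabi--Yau complete intersections see \cite{LPY}.

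\begin{theorem}\label{B}
Let $X$ be any separated scheme of finite type over $\C$. There are an integer $r$ and a polynomial BV algebra $\cA$ over a polynomial ring $\C[z_1,\dots,z_\kappa]$, with a charge grading by $\Z^\kappa$, whose charge zero part $\cA_0$ is a finitely generated BV algebra over $\C$ with the following properties.

(a) There are isomorphisms $J:H_K^k(\cA_0)\to H^k(X,\C)$ for all $k$.

(b) The map $J$ carries $F_w$ onto the step $\cF^{r-w}$ of Deligne's Hodge filtration.

(c) For each cycle $\gamma$ of $X$, the period integral $\int_\gamma$ is induced by a cochain map $\cC_\gamma$ on $(\cA_0,K)$, again given by an integral against $e^S$.
\end{theorem}

The action in Theorem \ref{B} is given by the same formula \eqref{action}, applied to the equations of a torus bundle over a log resolution. It depends on choices, and we do not lift Deligne's weight filtration $W_\bullet$.

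The isomorphism $J$ of Theorem \ref{A} exists for every odd $N$. Only the Hodge filtration requires a bound on $N$, and this bound cannot be lowered.

\begin{theorem}\label{C}
Let $X\subset\BP^n$ be smooth and connected of dimension $m$, and let $N$ be odd. Suppose that $H_\pr^{w,w'}(X)\ne0$ for some $w\ge1$ and $w'$ with $Nw+w'<m$. Then Theorem \ref{A}(c) fails for $j=m-w-w'$, whatever equations and resolution are chosen. In particular, if $X$ has a non-zero holomorphic $1$-form, then (c) holds if and only if $N\ge m$.
\end{theorem}

\subsection{Applications}

The formula of \cite{PP} for deformed periods concerns formal families of Calabi--Yau hypersurfaces, and \cite{KPP} gives a version for complete intersections. We obtain it for all smooth projective varieties. Below, $\gamma_T$ is the parallel transport of a cycle $\gamma$, and $N\ge m$ is odd.

\begin{theorem}\label{D}
The algebra $\cA_X$ can be chosen so that the following hold for every holomorphic family $X_T\subset\BP^n$ over a polydisc with $X_0=X$, and for all small $T$.

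(a) The BV algebra of $X_T$ can be taken to be the ring $\cA_X$ with an action $S_T=S+\Gamma_T$, where $\Gamma_T$ is holomorphic in $T$ and $\Gamma_0=0$.

(b) Every $K$-cocycle extends to a holomorphic family $u_T$ of $K_T$-cocycles. For any such family,
\begin{equation}\label{series}
\int_{\gamma_T}J_T[u_T]=\sum_{i=0}^\infty\frac1{i!}\,\cC_\gamma(u_T\Gamma_T^i),
\end{equation}
and the series converges absolutely and uniformly near $T=0$.
\end{theorem}

The Taylor coefficients of $u_Te^{\Gamma_T}$ are $K$-cocycles, because $K_T=e^{-\Gamma_T}Ke^{\Gamma_T}$. Expressing them in a basis of $H_K(\cA_X)$ is linear algebra. By \eqref{series}, this computes the Taylor series of the matrix which carries the period matrix of $X$ to that of $X_T$.

\subsection{Approach to the proofs}

Let $V$ be the cone over $X$ without its vertex. The variables $c_I$ make $\cA_X$ compute the hypercohomology of a complex of sheaves away from the vertex. Locally, this complex is the de Rham complex of $V$ tensored with the de Rham complex of an affine space of dimension $e$, which is left over from the truncation. The second factor does not change the cohomology, but it does disturb the filtration. The disturbance begins $N$ degrees above the de Rham complex, so it is invisible once $N$ reaches the cohomological dimension of $V$. For smaller $N$ we detect it by Kodaira vanishing.

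Several ingredients come from earlier work. Dimca, Maaref, Sabbah and Saito \cite{DMSS} identified the unfiltered Dwork cohomology of arbitrary equations with local cohomology. Jacobian rings for zero loci of sections of homogeneous bundles appear in \cite{HLYY}. Di Natale, Fatighenti and Fiorenza \cite{DFF} described the primitive Hodge cohomology of a subcanonical variety by polyvector fields on $V$. Their Gysin sequence argument reappears in our proof of Theorem \ref{A}(b). Bhatt \cite{Bh} and Pridham \cite[Lemma 2.2]{Pr} compared derived de Rham complexes with singular cohomology and Borel--Moore homology. The use of Tate resolutions to construct BV actions goes back to \cite{BV}, and was made precise for the classical master equation, in completed algebras, by Felder and Kazhdan \cite{FK}. The variables $c_I$ and Lemma \ref{affine} are variants of the device of Jouanolou \cite{Jo}.

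\subsection{Physical motivation}

This subsection is not used in the proofs. A relation $\sum a_iG_i=0$ gives a gauge symmetry $y_i\mapsto y_i+\lambda a_i$ of the Dwork potential. For a complete intersection all these symmetries are trivial. In general they call for ghosts, ghosts for ghosts, and so on, and these are the $p_\xi$ of positive degree. Cutting the tower off leaves $e$ odd zero modes of degree $-N$. An observable has to contain all of them to have a non-zero expectation value, which accounts for the shift $g=-Ne$.

\subsection{Plan of the paper}

Section \ref{s2} constructs the BV algebra of a smooth quasi-affine scheme and computes its filtered cohomology. Section \ref{s3} identifies the resulting isomorphism with an integral. Section \ref{s4} applies this to cones and proves Theorems \ref{A}, \ref{C} and \ref{D}. Section \ref{s5} proves Theorem \ref{B}.

\section{The BV algebra of a truncated Tate resolution}\label{s2}

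\subsection{Tate algebras and their actions}

Let $\Lambda$ be a noetherian $\C$-algebra and $P=\Lambda[x_0,\dots,x_n]$. Let $U\subset\Spec P$ be the locus where given elements $h_1,\dots,h_l$, $l\ge2$, do not all vanish. Let $V\subset U$ be a closed subscheme, smooth over $\Lambda$ of relative dimension $r\le n$. In this section forms and derivations are relative to $\Lambda$. We denote a $P$-module and its sheaf on $U$ by the same letter. Hypercohomology $H^\bullet(U,\cdot)$ is computed with finite affine covers, so unbounded complexes cause no difficulty. Fix an odd $N\ge1$.

\begin{definition}
A \emph{Tate algebra of length $N$} for $V$ is a super-commutative polynomial ring $R^\flat=P[\xi]$ in finitely many variables of degrees in $[-N,-1]$, with a $P$-linear derivation $\delta$ of degree $1$ and square zero, such that on $U$ its cohomology sheaves satisfy $\cH^0(R^\flat)=\cO_V$ and $\cH^{-j}(R^\flat)=0$ for $0<j<N$.
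\end{definition}

Tate's procedure produces such an algebra, since the cohomology to be killed at each stage is a finitely generated $P$-module. If the data are homogeneous for a $\Z^\kappa$-grading, called the charge, we take $R^\flat$ homogeneous. With $n_j$ as before, put
\[
e=n_N-n_{N-1}+\dots+n_1-(n+1-r),\qquad g=-Ne,\qquad \chi=-\sum_{q\in\{x,\xi\}}(-1)^{|q|}\ch q .
\]

Let $C=P[c_I: I\subset\{1,\dots,l\}]$, where $|c_I|=|I|-1$, $\delta c_\emptyset=\sum h_ic_i-1$, and $\delta c_I=\sum h_ic_{iI}$ for $I\ne\emptyset$. Antisymmetry gives $\delta^2=0$. Put
\[
R=R^\flat\otimes_PC=\Lambda[q^\mu],\qquad \cA=R[p_\mu],\qquad S=\sum_\mu p_\mu\,\delta q^\mu .
\]
Since $\delta q^\mu$ does not involve $q^\mu$, we have $\Delta S=0$. Moreover
\[
Q=\sum_\mu\Bigl(\delta q^\mu\frac{\partial}{\partial q^\mu}+\frac{\partial S}{\partial q^\mu}\frac{\partial}{\partial p_\mu}\Bigr),\qquad
\ell_2(S,S)=2\sum_\mu\pm p_\mu\,\delta^2q^\mu=0 .
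\]
Thus $\cA$ is a polynomial BV algebra. We write $\cA^\flat$ for the one obtained in the same way from $R^\flat$ alone.

\begin{lemma}\label{cech}
The complexes $(\cA_{(w)},Q)$, $(F_w\cA,K)$ and $(\cA,K)$ compute their own hypercohomology on $U$.
\end{lemma}

\begin{proof}
Let $P[\zeta_1,\dots,\zeta_l]$, $\delta\zeta_i=h_i$, be the Koszul complex. In $C[\zeta]$ the differential of
\[
\sum_{j=0}^l\frac{(-1)^{j(j+1)/2}}{j!}\sum_{i_1,\dots,i_j}\zeta_{i_1}\cdots\zeta_{i_j}\,c_{i_1\dots i_j}
\]
telescopes to $-1$. Hence the dg $C[\zeta]$-module $P[\zeta]\otimes_P\cA_{(w)}$ is acyclic. The same holds with the $h_i$ replaced by their powers, because the new Koszul complex is an iterated cone of copies of the old one. In the direct limit we find that the augmented \v Cech complex of $\cA_{(w)}$ for the cover $\{h_i\ne0\}$ is acyclic. The other two cases follow by induction on $w$ and by passing to the union.
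\end{proof}

\subsection{A local normal form}

\begin{lemma}\label{normal}
Each point of $V$ has an affine neighbourhood $O\subset U$ with \'etale coordinates $s_1,\dots,s_r$, $t_1,\dots,t_{n+1-r}$ such that $V\cap O=\{t=0\}$ and
\[
R|_O=\cO_O[\theta_i,\ a_j,\ b_j,\ \epsilon_1,\dots,\epsilon_e],\qquad
\delta\theta_i=t_i,\quad\delta a_j=b_j,\quad\delta\epsilon_k=0,\quad|\epsilon_k|=-N .
\]
This presentation is the tensor product of one of the same form for $R^\flat$ and one for $C$ which involves only pairs $(a_j,b_j)$. The Berezinian $\rho$ of the new variables with respect to the old ones is a unit of $\cO_O$, and $C$ contributes only a sign to it.
\end{lemma}

\begin{proof}
It is enough to work over the local ring $\cO$ of the point. By Nakayama's lemma, $n+1-r$ of the $\xi$ of degree $-1$ have differentials which generate the ideal of $V$. Call these variables $\theta_i$ and put $t_i=\delta\theta_i$. By smoothness the $t_i$ are a regular sequence and extend to \'etale coordinates. After subtracting combinations of the $\theta_i$, the other $\xi$ of degree $-1$ become cocycles.

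Suppose inductively that, for some $j<N$, the $\xi$ of degree $\ge-j$ generate an algebra $\cO[\theta,a,b,\epsilon]$ of the stated form, but with $|\epsilon_k|=-j$. In characteristic zero $\C[a,b]$ has cohomology $\C$, so this algebra has cohomology $\cO_V[\epsilon]$. In degree $-j$ this is a free $\cO_V$-module on the $\epsilon_k$. Since $\cH^{-j}(R^\flat)=0$, it is generated by the classes of the $\delta\xi$ with $|\xi|=-j-1$. After an invertible $\cO$-linear change of these $\xi$, the classes are the $\epsilon_k$, each occurring once, followed by zeros. After subtracting elements of $\cO[\theta,a,b,\epsilon]$ from the $\xi$, the same holds for the $\delta\xi$ themselves. The variables of the first kind now form new pairs with the $\epsilon_k$, and the others are the new $\epsilon$. At $j=N$ their number is $e$.

Some $h_i$, say $h_1$, is a unit in $\cO$. Then the $c_I$ and $\delta c_I=h_1c_{1I}+\cdots$ with $1\notin I$ freely generate $C$. The Berezinian of this change is $\pm h_1^k$, where $k=\sum_{1\notin I}(-1)^{|I|}=0$ because $l\ge2$. Finally, the whole Jacobian matrix is block triangular, and its diagonal blocks are invertible matrices over $\cO$.
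\end{proof}

We call such an $O$ a \emph{chart}. To use charts we recall how $\cA$ transforms; see \cite{KSM}. The map $v\mapsto\ell_2(v,\cdot)$ identifies $\cA_{(1)}$ with the derivations of $R$. Then $\cA$ is the algebra of polyvector fields, $\ell_2$ is the Schouten bracket, $S$ is the vector field $\delta$, and $\Delta$ is the divergence for the coordinate Berezinian volume. Hence the variables of a chart have conjugates of their own, in terms of which $S$ and $Q$ are given by the same formulas as before. The operator $\Delta'$ formed with the new variables satisfies
\begin{equation}\label{change}
\Delta(\rho u)=\rho\,\Delta'(u).
\end{equation}

\subsection{Computation of the $Q$-cohomology}

From now on $V$ is irreducible. The \emph{row} of a monomial is its degree plus its weight. Thus $Q$ raises the row by one and $\Delta$ preserves it. Let $\cH$ be the sheaf of $Q$-cohomology of $\cA$ on $U$. It is an $\cO_V$-module, and each of its rows is a complex under $\Delta$.

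\begin{proposition}\label{rows}
The sheaf $\cH$ is concentrated in the rows $g,\,g+N,\,g+2N,\dots$, and every row above $g$ is exact. There is an $\cO_V$-linear isomorphism of complexes $\phi$ from $\Omega_V^\bullet$ onto row $g$. It sends $\Omega_V^k$ to weight $r-k$ and degree $g-r+k$, and in the homogeneous case it raises the charge by $\chi$.
\end{proposition}

\begin{proof}
In a chart we have $Q\theta_i=t_i$, $Qp_{t_i}=p_{\theta_i}$, $Qa_j=b_j$ and $Qp_{b_j}=\pm p_{a_j}$, and $Q$ kills the other variables. Therefore
\begin{equation}\label{local}
\cH=\cO_V[p_s]\otimes_\C\C[\epsilon,p_\epsilon],\qquad
\Delta'=\sum_i\partial_{s_i}\partial_{p_{s_i}}+\sum_k\partial_{\epsilon_k}\partial_{p_{\epsilon_k}} .
\end{equation}
The first factor lies in row $0$. Contraction $v\mapsto\iota_vds$, where $ds=ds_1\cdots ds_r$, identifies it with $\Omega_V^\bullet$. Since $N$ is odd, the second factor is in the same way the polynomial de Rham complex in the even variables $p_{\epsilon_k}$. The variables $\epsilon_k$ and $p_{\epsilon_k}$ have rows $-N$ and $N$. So row $g+jN$ of the second factor consists of the forms which are homogeneous of degree $j$ under scaling. It is exact for $j>0$, and it is spanned by $\epsilon_1\cdots\epsilon_e$ for $j=0$. By \eqref{change}, this proves the first assertion and gives local isomorphisms of complexes
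\[
\phi(\iota_vds)=[\rho\,v\,\epsilon_1\cdots\epsilon_e].
\]

We glue them. An $\cO_V$-linear automorphism of the de Rham complex commutes with all the operators $[d,f]=df\wedge$, so it is multiplication by a function. It is therefore enough to compare the local maps on $\Omega_V^r$, where they take values in $\cH^g(R^\flat)=\bigwedge^e\cH^{-N}(R^\flat)$.

Consider the bounded complex $\mathbb L=\Omega^1_{R^\flat}\otimes_{R^\flat}\cO_V$ of free $\cO_V$-modules. Its global basis $dx,d\xi$ gives a generator $\mathbf v$ of $\det\mathbb L$, and the basis coming from a chart gives $\pm\rho\mathbf v$. In the chart the differential is $d\theta_i\mapsto\pm dt_i$, $da_j\mapsto\pm db_j$. So the cohomology of $\mathbb L$ is $\Omega_V^1$ in degree $0$ and $\cH^{-N}(R^\flat)$ in degree $-N$. The canonical isomorphism between the determinant of a complex and that of its cohomology \cite{KM} thus sends $\mathbf v$ to $\pm ds\otimes(\rho\epsilon_1\cdots\epsilon_e)^{-1}$. It follows that the local maps agree up to sign. The signs can be removed, since constant sheaves on the irreducible space $V$ are flasque. The generator $\mathbf v$ has charge $-\chi$, which gives the last assertion.
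\end{proof}

\subsection{The $K$-cohomology and its filtration}

\begin{theorem}\label{compare}
The map $\phi$ induces isomorphisms $H^k(V,\Omega_V^\bullet)\simeq H_K^{g-r+k}(\cA)$. Suppose that $H^j(V,\Omega_V^i)=0$ for all $i$ and all $j>N$. Then $F_w$ corresponds to the image of $H^k(V,\Omega_V^{\ge r-w})$.
\end{theorem}

\begin{proof}
Let $\cB\subset\cA$ consist of the rows below $g$ and the $Q$-cocycles in row $g$. It is graded by weight and stable under $Q$ and $\Delta$. By Proposition \ref{rows}, the projection of $\cB$ to row $g$ of $\cH$ is a $Q$-quasi-isomorphism on $U$ in each weight. Hence
\[
H^{g-r+k}(U,F_w\cB)=H^k(V,\Omega_V^{\ge r-w}).
\]

The $Q$-cohomology of $\cA/\cB$ consists of the exact rows $\ge g+N$. Consider the spectral sequence of the finite weight filtration of $F_w(\cA/\cB)$, over an affine open set which lies in a chart or misses $V$. Its first two differentials are $Q$ and $\Delta$, so $E_2$ is concentrated in weight exactly $w$ and in rows $\ge g+N$. This has two consequences. First, $F_{w-1}(\cA/\cB)\to F_w(\cA/\cB)$ is zero on cohomology over such an open set. So $\cA/\cB$ is acyclic there, and Lemma \ref{cech} gives the isomorphisms. Second,
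\[
H^j(U,F_w(\cA/\cB))=0\qquad\text{for }j<g+N-w .
\]

Put $i=r-w$. The subspace $F_w$ always contains the image of $H^k(V,\Omega_V^{\ge i})$. If $k-i<N$, the vanishing above shows that $H^k(V,\Omega_V^{\ge i})\to H^{g-r+k}(F_w\cA)$ is onto, and we have equality. If $k-i\ge N$, the hypothesis gives $H^k(V,\Omega_V^{<i})=0$. Then the image of $H^k(V,\Omega_V^{\ge i})$ is already everything, and we again have equality.
\end{proof}

\begin{remark}\label{shift}
Adjoin to $\cA$ a variable $\vartheta$ of weight $0$, of any odd degree and of any charge, together with its conjugate, and keep the action. The new complex is the direct sum of $\cA\vartheta$ and an acyclic complex, and both summands are homogeneous for the three gradings. Doing this once or twice, we can shift the degree and the charge of the filtered $K$-cohomology by arbitrary amounts. Cochain maps on $\cA\simeq\cA\vartheta$ extend by zero.
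\end{remark}

\section{Period integrals as BV integrals}\label{s3}

In this section $\Lambda=\C$, and $\cE^\bullet$ denotes smooth complex differential forms.

\subsection{The even part of the action}

Let $M$ be the affine space whose coordinates are the even $q^\mu$. For $O\subset U$ let $M_O\subset M$ be the preimage of $O$. Let $y_a$ be the even $p_\mu$, which are the conjugates of the odd $q^\mu$. Modulo the odd variables, $S$ equals
\[
S_{\rm ev}=\sum_ay_af_a,\qquad f_a\in\C[M].
\]
Let $W\subset M_U$ be the subscheme $f=0$, where $f=(f_a)$. Its ideal is generated by the reductions of the differentials of all odd elements of $R$. So $W$ lies over $V$, and over a chart its ideal is generated by the $t_i$ and the even $b_j$. Thus $W$ is smooth, of some codimension $\nu\ge1$, and $W\to V$ is a locally trivial bundle of affine spaces.

Let each odd variable of $\cA$ act on forms on $M\times\C^y$ as contraction with the coordinate vector field of its conjugate. Applying $u\in\cA$ to the coordinate volume form gives a bijection $\Phi$ from $\cA$ to the polynomial forms on $M\times\C^y$, with $\Phi\Delta=d\Phi$. Since $S-S_{\rm ev}$ is nilpotent, we can define
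\[
\omega_u=\Phi(e^Su):=e^{S_{\rm ev}}\,\Phi(e^{S-S_{\rm ev}}u).
\]
Then $d\omega_u=\omega_{Ku}$.

\subsection{The residue cochain map}

Define $\psi:[0,\infty)\times(M_U\setminus W)\to M\times\C^y$ by $\psi(\lambda,v)=(v,-\lambda\overline{f(v)})$. We have $\psi^*S_{\rm ev}=-\lambda|f|^2$, so the forms
\[
\alpha_u=\omega_u|_{y=0},\qquad \beta_u=-\int_0^\infty\iota_{\partial/\partial\lambda}\psi^*\omega_u\;d\lambda
\]
are smooth on $M_U$ and on $M_U\setminus W$ respectively. The homotopy formula gives $\alpha_{Ku}=d\alpha_u$ and $\beta_{Ku}=\alpha_u-d\beta_u$. Thus $u\mapsto(\alpha_u,\beta_u)$ intertwines $K$ with the differential of the relative de Rham complex
\[
\cE_W^j(O)=\cE^j(M_O)\oplus\cE^{j-1}(M_O\setminus W).
\]
For $u$ of degree $g-r+k$, let $\Res u$ be the component of $(\alpha_u,\beta_u)$ in $\cE_W^{2\nu+k}$. This is a cochain map.

Choose a smooth section of $W\to V$. Choose also a smooth family $\bD\to V$ of small closed balls of complex dimension $\nu$ in $M_U$, centred along this section, each meeting $W$ transversally and only at its centre. For $\Res u=(\alpha,\beta)$ put
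\[
\BJ(u)=\frac1{(2\pi i)^\nu}\Bigl(\int_{\bD/V}\alpha-\int_{\partial\bD/V}\beta\Bigr)\in\cE^k(V).
\]
Here and below, the signs of fibre integrals are normalized so that they give cochain maps. On cohomology, the expression in parentheses is the Thom isomorphism
\[
H^{2\nu+k}(M_U,M_U\setminus W)\simeq H^k(W)=H^k(V).
\]
We identify algebraic de Rham cohomology with singular cohomology by Grothendieck's theorem \cite{Gro}.

\begin{theorem}\label{integral}
The map $H_K^{g-r+k}(\cA)\to H^k(V,\C)$ induced by $\BJ$ is a non-zero constant times the isomorphism of Theorem \ref{compare}.
\end{theorem}

\begin{proof}
The formulas for $\Res$ define a map of complexes of sheaves on $U^\an$ from $\cA^\an=\cO_U^\an\otimes_P\cA$ to a shift of the complex of fine sheaves $\cE_W^\bullet$. The local computations of Section \ref{s2} apply to $\cA^\an$. With the Poincar\'e lemma, they show that its only cohomology sheaf is $\C_V$, in degree $g-r$. By the Thom isomorphism, the only cohomology sheaf of $\cE_W^\bullet$ is $\C_V$, in degree $2\nu$. So in the derived category $\Res$ is an endomorphism of $\C_V$. As $V$ is connected, it is a constant, and we must show that this constant is not zero.

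Over a chart $O$, let $f'_1,\dots,f'_\nu$ be the $t_i$ and the even $b_j$. Write $f_a=\sum_im_{ai}f'_i$ and put $y'_i=\sum_ay_am_{ai}$, so that $S_{\rm ev}=\sum y'_if'_i$. The form $e^{S_{\rm ev}}\prod_idy'_i\wedge df'_i$ is closed, so it equals $\omega_u$ for a $K$-cocycle $u\in\cA(O)$. We have $\alpha_u=0$. With $\sigma_i=\sum_a\bar f_am_{ai}$, integration over $\lambda$ gives
\[
\beta_u=\pm(\nu-1)!\;\frac{\sum_i(-1)^{i-1}\sigma_i\bigwedge_{j\ne i}d\sigma_j\wedge df'_1\cdots df'_\nu}{\bigl(\sum_i\sigma_if'_i\bigr)^\nu}.
\]
This is a Cauchy--Fantappi\`e form. Its integral over the boundary of a small ball transversal to $W$ is $\pm(2\pi i)^\nu$; see \cite[Chapter IV]{Ra}.

Each component of $u$ of degree other than $g-r$ is a cocycle, and hence is exact in the stalks of $\cA^\an$. It therefore contributes nothing to this integral. So the component of degree $g-r$ has a non-zero residue class.
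\end{proof}

\section{Period integrals of smooth projective varieties}\label{s4}

We now take $\Lambda=\C$, $U=\C^{n+1}\setminus0$ and $(h_i)=(x_i)$. Let $\pi:V\to X$ be the punctured cone. Then $r=m+1$, and $\cA$ is the algebra $\cA_X$ of the introduction.

\subsection{Cohomology, Hodge filtration, polarization and periods}\label{ss:A}

Here we prove Theorem \ref{A}. By Cartan's formula for the Euler vector field, the parts of $\pi_*\Omega_V^\bullet$ of non-zero charge are acyclic. In charge zero, contraction with this field gives exact sequences
\begin{equation}\label{gysin}
0\to\Omega_X^{\ge i}\to(\pi_*\Omega_V^{\ge i})_0\to\Omega_X^{\ge i-1}[-1]\to0,
\end{equation}
whose connecting maps are $L$ up to a non-zero constant. For $i=0$ this is the Gysin sequence. By hard Lefschetz it gives $H^k(V)\simeq H_\pr^k(X)$ for $k\le m$, and $H^{m+1+j}(V)\simeq\bH^j$ for $j\ge0$. Up to a constant, the second isomorphism is integration along the fibres of the unit circle bundle $\Sigma\subset V$. We define
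\[
\BJ_X(u)=\frac1{2\pi i}\int_{\Sigma/X}\BJ(u)\in\cE^{m+j}(X),\qquad u\in\cA^{g+j},
\]
and let $J$ be the induced map. Theorems \ref{compare} and \ref{integral} now give (a), for every odd $N$.

By Hodge theory, $H^k(X,\Omega_X^{\ge i})=\cF^iH^k(X,\C)$. So \eqref{gysin} shows that the image of $H^{m+1+j}(V,\Omega_V^{\ge m+1-w})$ in $\bH^j$ is $\cF^{m-w}\cap\bH^j$. Since $\pi$ is affine, coherent cohomology on $V$ vanishes above degree $m$. For $N\ge m$, Theorem \ref{compare} therefore gives (c).

The complex $(\cA/\cB)_{(w)}$ has cohomology sheaves only in degrees $\ge g+N-w$. For $w<N$ it follows that $H_Q^g(\cA_{(w)})=H^w(V,\Omega_V^{m+1-w})$. The part of charge $\chi$ on the left is the part of charge $0$ on the right. It fits in the exact sequence
\[
H^{m-w,w-1}\xrightarrow{L}H^{m+1-w,w}\to H^w(V,\Omega_V^{m+1-w})_0\to H^{m-w,w}\xrightarrow{L}H^{m+1-w,w+1},
\]
whose first arrow is bijective by hard Lefschetz. This proves (b).

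For (d) we take
\[
\langle u,v\rangle=(-1)^{m(m-1)/2}\int_X\BJ_X(u)\wedge\BJ_X(v)
\]
and apply Stokes' theorem.

For (e), let $\gamma$ be a smooth $(m+j)$-cycle. Let $\bD_\gamma$ be the part of $\bD$ over the circle bundle $\Sigma|_\gamma$, and put $\cL(\gamma)=(\bD_\gamma\times\{0\})\cup\psi([0,\infty)\times\partial\bD_\gamma)$. With the appropriate orientation, Fubini's theorem gives
\begin{equation}\label{path}
\cC_\gamma(u):=\frac1{(2\pi i)^{\nu+1}}\int_{\cL(\gamma)}\Phi(e^Su)=\int_\gamma\BJ_X(u),\qquad u\in\cA^{g+j}.
\end{equation}
We extend $\cC_\gamma$ by zero in the other degrees. Since $\BJ_X$ is a cochain map which induces $J$, this proves (e). \qed

\begin{remark}
The pairing of \cite{PP} is a trace of the product $uv$. This cannot be expected in general. If $e>0$ and $N>m$, then $2g<g-m$, so $H_Q^{2g}(\cA_{(m)})=0$. Classes of complementary weights in Theorem \ref{A}(b) then have product zero.
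\end{remark}

\subsection{Comparison with the Dwork potential}\label{ss:dwork}

Suppose that all the $\xi$ have degree $-1$. Then $\cA^\flat$ is the BV algebra of the Dwork potential $\sum_{i=1}^{n_1}y_iG_i$. We consider the following two cases: $N=1$ with arbitrary equations, and a complete intersection with $n_1=n-m$ and any odd $N$. In both cases $n-n_1=g+m$.

\begin{proposition}\label{dwork}
In these cases the map $H^{g+j}(F_w\cA^\flat)\to H^{g+j}(U,F_w\cA^\flat)$ is bijective in charge $\chi$, for all $w$ and all $j<m$.
\end{proposition}

\begin{proof}
The cone of the map to the \v Cech complex is quasi-isomorphic to $H^n(U,\cO)\otimes_PF_w\cA^\flat$, shifted by $n$. The space $H^n(U,\cO)$ is spanned by the monomials with all exponents negative. Since all $p_\mu$ have negative charge, the only monomial of charge $\chi$ is $\xi_1\cdots\xi_{n_1}/(x_0\cdots x_n)$. It contributes in degree $n-n_1=g+m$.
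\end{proof}

Apart from Lemma \ref{cech}, all our arguments apply to $\cA^\flat$, with hypercohomology on $U$ in place of cohomology. So for $j<m$ the charge $\chi$ part of $\cA^\flat$ can replace $\cA_X$. For complete intersections this recovers the descriptions of the primitive cohomology and its Hodge filtration in \cite{PP,KPP}. For arbitrary equations, the Dwork potential gives the Hodge filtration on $H^1$ of every smooth curve. By Theorem \ref{C}, it gives a wrong filtration as soon as $H_\pr^k(X)\ne0$ for some $0<k<m$.

\subsection{Optimality of the length of the resolution}

Here we prove Theorem \ref{C}. Put $j=m-w-w'$. We shall show that the map of $Q$-hypercohomology groups
\begin{equation}\label{zero}
H^{g+j}(U,\cB_{(w)})\to H^{g+j}(U,\cA_{(w)})
\end{equation}
vanishes in charge $\chi$. This suffices. Indeed, by subsection \ref{ss:A}, every class in $\cF^{m-w}\cap\bH^j$ comes from the charge $\chi$ part of $H^{g+j}(U,F_w\cB)$. If \eqref{zero} vanishes, such a class comes from $H^{g+j}(U,F_{w-1}\cA)$. So $J(F_{w-1})$ contains $L^jH_\pr^{w',w}$. This space is non-zero and of type $(m-w,m-w')$, so it does not lie in $\cF^{m-w+1}$.

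The complex $\cB_{(w)}$ is the canonical truncation $\tau_{\le g-w}\cA_{(w)}$. Hence \eqref{zero} depends only on the quasi-isomorphism class of $\cA_{(w)}$ on $U$. The maps
\[
\cA\to\cA/(p_{c_I})=\cA^\flat\otimes_PC\leftarrow\cA^\flat
\]
are $Q$-quasi-isomorphisms on $U$. For the second map this follows from Lemma \ref{normal}. For the first, filter by the powers of the ideal $(p_{c_I})$. The filtration is finite in each weight, and the $p_{c_I}$ span a Koszul complex on the $x_i$, which is locally contractible on $U$. So we may replace $\cA_{(w)}$ by $\mathcal M=\cA^\flat_{(w)}$.

The $R^\flat$-module $\mathcal M$ is free on the finitely many monomials $\mathfrak p$ of weight $w$ in the $p_x$ and $p_\xi$. They satisfy $-w\le|\mathfrak p|\le w(N-1)$, and $\ch\mathfrak p<0$ because $w\ge1$. Let $\mathcal I$ be the dg ideal $\tau_{\le g}R^\flat$. Ordering the $\mathfrak p$ by degree gives finite filtrations of the complexes $\mathcal{IM}$ and $\mathcal M/\mathcal{IM}$, with quotients $\mathcal I\mathfrak p$ and $(R^\flat/\mathcal I)\mathfrak p$ respectively. The latter have cohomology only in degrees $>g-w$. So $\tau_{\le g-w}(\mathcal{IM})\to\tau_{\le g-w}\mathcal M$ is a quasi-isomorphism, and \eqref{zero} factors through $H^{g+j}(U,\mathcal{IM})$.

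By Proposition \ref{rows}, on $U$ the complex $\mathcal I$ is quasi-isomorphic to $\Omega_V^{m+1}$, placed in degree $g$ and with charge raised by $\chi$. The charge $\chi$ part of $H^{g+j}(U,\mathcal I\mathfrak p)$ is therefore
\[
H^{j-|\mathfrak p|}\bigl(X,\Omega_X^m(-\ch\mathfrak p)\bigr).
\]
Here $-\ch\mathfrak p>0$ and $j-|\mathfrak p|\ge m-w'-Nw>0$. The group vanishes by Kodaira's theorem. Hence $H^{g+j}(U,\mathcal{IM})$ vanishes in charge $\chi$, as required. The last sentence of Theorem \ref{C} is the case $(w,w')=(1,0)$, combined with Theorem \ref{A}. \qed

\begin{example}
Let $X=\BP^1\times\BP^2\subset\BP^5$ be cut out by the three maximal minors of a $2\times3$ matrix. Its Dwork potential is the determinant of a $3\times3$ matrix, and for $N=1$ we have $g=-1$ and $\chi=0$. The space $\bH^1$ is a line of type $(2,2)$, so (c) would require it to appear first in weight $1$. The proof above, with $w=w'=1$, shows that it is represented in $\cA^\flat$ in weight $0$, that is, by the constant polynomial $1$.
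\end{example}

\subsection{Deformations of period integrals}

Here we prove Theorem \ref{D}. Let $\Spec\Lambda_0$ be a neighbourhood of $X$ in the Hilbert scheme over which the universal family is smooth with connected fibres. Choose a homogeneous Tate algebra for its punctured cone. The normal form of Lemma \ref{normal} is preserved by base change, so every base change of this algebra is again a Tate algebra. We use the fibre at $X$ to define $\cA_X$. Pulling back along the classifying map of the family gives (a).

Let $\Lambda=\C\{T\}$ be the ring of convergent power series, and let $\cA_\Lambda$ be the BV algebra over $\Lambda$ with action $S_T$. By Theorem \ref{compare} and the relative form of \eqref{gysin}, its cohomology modules are finitely generated. The operators
\[
e^{-S_T}\frac{\partial}{\partial T_i}e^{S_T}=\frac{\partial}{\partial T_i}+\frac{\partial S_T}{\partial T_i}
\]
commute with $K_T$ and with each other. They define an integrable connection on these modules, which are therefore free \cite[\S8]{Ka}. Dividing by the $T_i$ one at a time, we see that $H_K(\cA_\Lambda)\to H_K(\cA_X)$ is onto. Coboundaries clearly extend, so every cocycle does.

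Let $f_T$ and $W_T$ be the analogues of $f$ and $W$ for $S_T$. For small $T$ we have $|f_T-f|\le|f|/2$ on the compact set $\partial\bD_\gamma$. Modulo nilpotents, $\Gamma_T$ equals $y\cdot(f_T-f)$. On the unbounded part of $\cL(\gamma)$, the sum of the absolute values of the forms $\Phi(e^Su_T\Gamma_T^i)/i!$ is thus at most a polynomial in $\lambda$ times $e^{-\lambda|f|^2/2}$. The bound holds with each term replaced by its supremum over small $T$. So the series \eqref{series} converges absolutely and uniformly to
\[
\frac1{(2\pi i)^{\nu+1}}\int_{\cL(\gamma)}\Phi(e^{S_T}u_T).
\]

The integrand is closed. In the definition of $\psi$, replace $f$ by $(1-\tau)f+\tau f_T$ for $0\le\tau\le1$. Along this homotopy the real part of $y\cdot f_T$ is at most $-\lambda|f|^2/4$, so by Stokes' theorem the integral does not change. At $\tau=1$ it is the value of the residue class of $u_T$ on the relative cycle $\bD_\gamma$ of $(M_U,M_U\setminus W_T)$.

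By Lemma \ref{normal} over $\Lambda_0$, the $W_T$ form a smooth family. For small $T$, each ball of $\bD_\gamma$ therefore meets $W_T$ transversally in a single point, which is near its centre. These points project to a cycle of the cone over $X_T$ which is the parallel transport of $\Sigma|_\gamma$. By the Thom isomorphism, the sum of the series is $\int_{\gamma_T}J_T[u_T]$. \qed

\section{Period integrals of arbitrary varieties}\label{s5}

Let $X$ be a separated scheme of finite type over $\C$. We prove Theorem \ref{B}.

\subsection{Reduction to a logarithmic de Rham complex}

\begin{lemma}\label{affine}
There is a morphism $X'\to X$, with $X'$ affine of finite type, which induces an isomorphism on singular cohomology.
\end{lemma}

\begin{proof}
Take a finite affine open cover $\iota_i:X_i\to X$, and let $\mathcal I_i$ be the ideal sheaf of $X\setminus X_i$. The morphism $\iota_i$ is affine, so $\mathcal I_i\cdot\iota_{i*}\cO=\iota_{i*}\cO$. Hence there is a coherent subsheaf $\mathcal G_i\subset\iota_{i*}\cO$ such that the section $1$ lies in $\mathcal I_i\mathcal G_i$. This section is a function $\tau_i$ on $\Spec_X\Sym(\bigoplus\mathcal G_j)$, and it vanishes over $X\setminus X_i$. Let $X'$ be defined by $\sum\tau_i=1$.

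Over $X_i$ the sheaf $\mathcal G_i$ is free on $\tau_i$. Eliminating $\tau_i$ identifies $X'|_{X_i}$ with the affine scheme $\Spec_{X_i}\Sym(\bigoplus_{j\ne i}\mathcal G_j)$, which retracts fibrewise to $X_i$ by scaling. Mayer--Vietoris then gives the isomorphism. The locus $\tau_i\ne0$ is a principal open subset of $X'|_{X_i}$, so it is affine. As the $\tau_i$ generate the unit ideal, $X'$ is affine.
\end{proof}

Embed $Z=X'\sqcup\{\mathrm{point}\}$ as a proper closed subset of some $\C^r$. Then $H^k(X)\simeq H^{k+1}(\C^r,Z)$ for all $k$. By Hironaka's theorem there is a smooth projective $Y$ with a morphism $Y\to\BP^r$ which is an isomorphism over $\C^r\setminus Z$, such that the complement of this open set in $Y$ is a simple normal crossing divisor $D=D_1+\dots+D_\kappa$. Let $A$ be the reduced preimage of the hyperplane at infinity, and put $B=D-A$. By excision,
\begin{equation}\label{pair}
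H^k(X,\C)\simeq H^{k+1}(Y\setminus A,B\setminus A;\C)=H^{k+1}\bigl(Y,\Omega_Y^\bullet(\log D)(-B)\bigr).
\end{equation}
The first isomorphism respects mixed Hodge structures \cite{De}. On the last term the Hodge filtration is induced by the degree of forms. This is because $\Omega_Y^i(\log D)(-B)$ is resolved by the sheaves $\Omega^i(\log A)$ on $Y$ and on the intersections of the components of $B$, and these make up Deligne's complex for the pair.

\subsection{The BV algebra attached to the pair}

Consider the torus bundle
\[
\pi:V=\Spec_Y\bigoplus_{\lambda\in\Z^\kappa}\cO\Bigl(\sum_i\lambda_iD_i\Bigr)\to Y,
\]
and give the summand indexed by $\lambda$ the charge $\lambda$. The section $1$ of $\cO(D_i)$ is a function $z_i$ on $V$. Let $z_A$ and $z_B$ be the products of the $z_i$ over the components of $A$ and of $B$, and put $\Lambda=\C[z_1,\dots,z_\kappa]$. Locally $z_i$ is an equation of $D_i$ times the $i$-th fibre coordinate. Since $D$ has normal crossings, it follows that $V$ is smooth over $\Lambda$ of relative dimension $r$, and that $\Omega^1_{V/\Lambda}=\pi^*\Omega_Y^1(\log D)$. In particular the part of $\pi_*\Omega_{V/\Lambda}^\bullet$ of charge $-\ch z_B$ is the complex
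\begin{equation}\label{sector}
z_B^{-1}\,\Omega_Y^\bullet(\log D)(-B).
\end{equation}

The $D_i$ generate the Picard group of $Y$, because $Y\setminus D$ is open in $\C^r$. So some $\cO(\sum\lambda_iD_i)$ is very ample. A basis $h_1,\dots,h_l$ of its sections consists of functions on $V$, and the sets $\{h_i\ne0\}$ form an affine cover of $V$. Choose homogeneous functions $x_0,\dots,x_n$ on $V$, with $n\ge r$, which include the $h_i$ and which generate the coordinate ring of each $\{h_i\ne0\}$ together with $h_i^{-1}$. They embed $V$ as a closed subscheme of the open set $U=\bigcup\{h_i\ne0\}$ of $\Spec\Lambda[x]$.

Let $\cA$ be the BV algebra of a homogeneous Tate algebra for $V$ of odd length $N\ge r$. The vanishing hypothesis of Theorem \ref{compare} holds because $\pi$ is affine. Put $\chi'=\chi-\ch z_B$, and let $\cA_{\chi'}$ be the part of this charge. By \eqref{pair} and \eqref{sector} we obtain isomorphisms
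\begin{equation}\label{general}
H_K^{g-r+1+k}(\cA_{\chi'})\simeq H^k(X,\C)
\end{equation}
which carry $F_w$ onto $\cF^{r-w}$. By Remark \ref{shift}, we can move the degree $g-r+1$ and the charge $\chi'$ to zero. The charge zero part is a BV subalgebra. It is finitely generated, being a ring of torus invariants. This proves (a) and (b).

\subsection{The period integrals}

We work with $\cA$ as it is before the shift. The same Tate algebra is a Tate algebra for $V$ over $\C$, with the $z_i$ as ordinary variables. Its BV algebra is $\hat\cA=\cA[p_{z_1},\dots,p_{z_\kappa}]$, and it contains $\cA$ as a subcomplex. A chart over $\Lambda$ is also a chart over $\C$, with coordinates $s,z,t$ and the same $\rho$. By the formula for $\phi$, the inclusion $\cA\subset\hat\cA$ acts on row $g$ by $\eta\mapsto\pm\eta\wedge dz_1\cdots dz_\kappa$.

We form the map $\BJ$ of Section \ref{s3} for $\hat\cA$. The map $z:W\to\C^\kappa$ is a submersion, so we can take the balls of $\bD$ inside the fibres of $z$.

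Let $\cA^B\subset\hat\cA[z_A^{-1}]$ be the subalgebra generated by $\cA[z_A^{-1}]$ and the elements $z_ip_{z_i}$. It is stable under $Q$ and $\Delta$. It has the same description in a chart, since the new $p_{z_i}$ differs from the old one by an element of $\cA$. So \eqref{local} holds for $\cA^B$, with first factor $\cO_V[p_s,z_ip_{z_i}]$. Its rows above $g$ are exact. Its row $g$ is the complex of forms on $V\setminus\pi^{-1}A$ whose pull-back to each component of $\pi^{-1}B$ is zero. Analytically this complex resolves $\iota_!\C$, where $\iota$ is the inclusion of $V\setminus\pi^{-1}D$ in $V\setminus\pi^{-1}A$.

If $u\in\cA^B$, then for each $D_i\subset B$ every term of $\omega_u$ contains $z_i$ or $dz_i$. Hence $\Res u$ has zero pull-back to the hyperplane $z_i=0$. The pairs with this property form a subcomplex of $\cE_W^\bullet$. Since $W$ is transversal to all intersections of these hyperplanes, the Thom isomorphism identifies this subcomplex with $\iota_!\C[-2\nu]$. The endomorphisms of $\iota_!\C$ are constants. The constant defined by $\Res$ is non-zero by the proof of Theorem \ref{integral}, applied away from $\pi^{-1}D$. So on $\cA^B$ the map $\BJ$ induces a non-zero multiple of the comparison map to the cohomology of $V\setminus\pi^{-1}A$ relative to $\pi^{-1}B$.

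Let $\Sigma\subset V$ be the compact torus bundle given by hermitian metrics on the $\cO(D_i)$, and put
\[
\BJ_Y(u)=\frac1{(2\pi i)^\kappa}\int_{\Sigma/Y}\BJ(z_A^{-1}u),\qquad u\in\cA_{\chi'} .
\]
This is a cochain map to the smooth forms on $Y\setminus A$ with zero pull-back to the components of $B$. On row $g$, the map $u\mapsto z_A^{-1}u\in\cA^B$ sends a section $z_B^{-1}\eta$ of \eqref{sector} to $\pm\pi^*\eta\wedge\frac{dz_1}{z_1}\cdots\frac{dz_\kappa}{z_\kappa}$. The fibre integral of this form is $\pm(2\pi i)^\kappa\eta$. Hence $\BJ_Y$ induces \eqref{general} up to a non-zero constant in each degree. We take $J$ to be the map induced by $\BJ_Y$, so that (a) and (b) remain true.

Finally, let $\gamma$ be a $k$-cycle of $X$. Let $\tilde\gamma$ be a smooth relative cycle of $(Y\setminus A,B\setminus A)$ which corresponds to it under \eqref{pair}, and define $\cL(\tilde\gamma)$ as in subsection \ref{ss:A}. For $u\in\cA_{\chi'}$ of degree $g-r+1+k$ we have
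\[
\cC_\gamma(u):=\frac1{(2\pi i)^{\nu+\kappa}}\int_{\cL(\tilde\gamma)}z_A^{-1}\,\Phi(e^Su)=\int_{\tilde\gamma}\BJ_Y(u).
\]
Extended by zero in the other degrees, this is a cochain map which induces $\int_\gamma\circ\,J$. This proves (c) and completes the proof of Theorem \ref{B}. \qed

\begin{thebibliography}{99}

\bibitem{BV} I.~A. Batalin, G.~A. Vilkovisky, \emph{Quantization of gauge theories with linearly dependent generators}, Phys. Rev. D 28 (1983).

\bibitem{Bh} B. Bhatt, \emph{Completions and derived de Rham cohomology}, arXiv:1207.6193.

\bibitem{De} P. Deligne, \emph{Th\'eorie de Hodge II, III}, Publ. Math. IH\'ES 40 (1971) and 44 (1974).

\bibitem{DMSS} A. Dimca, F. Maaref, C. Sabbah, M. Saito, \emph{Dwork cohomology and algebraic $D$-modules}, Math. Ann. 318 (2000), 107--125.

\bibitem{DFF} C. Di Natale, E. Fatighenti, D. Fiorenza, \emph{Hodge theory and deformations of affine cones of subcanonical projective varieties}, arXiv:1512.00835.

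\bibitem{FK} G. Felder, D. Kazhdan, \emph{The classical master equation}, with an appendix by T.~M. Schlank, arXiv:1212.1631.

\bibitem{Gr} P. Griffiths, \emph{On the periods of certain rational integrals I, II}, Ann. of Math. 90 (1969).

\bibitem{Gro} A. Grothendieck, \emph{On the de Rham cohomology of algebraic varieties}, Publ. Math. IH\'ES 29 (1966).

\bibitem{HLYY} A. Huang, B. Lian, S.-T. Yau, C. Yu, \emph{Jacobian rings for homogenous vector bundles and applications}, arXiv:1801.08261.

\bibitem{Jo} J.-P. Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en $K$-th\'eorie alg\'ebrique}, in Lecture Notes in Math. 341, Springer, 1973.

\bibitem{Ka} N. Katz, \emph{Nilpotent connections and the monodromy theorem}, Publ. Math. IH\'ES 39 (1970).

\bibitem{KPP} Yesule Kim, Jeehoon Park, Junyeong Park, \emph{Polynomial realizations of period matrices of projective smooth complete intersections and their deformation}, arXiv:2101.03488.

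\bibitem{KM} F. Knudsen, D. Mumford, \emph{The projectivity of the moduli space of stable curves I}, Math. Scand. 39 (1976).

\bibitem{KSM} Y. Kosmann-Schwarzbach, J. Monterde, \emph{Divergence operators and odd Poisson brackets}, Ann. Inst. Fourier 52 (2002).

\bibitem{LPY} Y. Lee, J. Park, J. Yim, \emph{Smooth projective Calabi--Yau complete intersections and algorithms for their Frobenius manifolds and higher residue pairings}, arXiv:2011.09628.

\bibitem{PP} J.-S. Park, J. Park, \emph{Enhanced homotopy theory for period integrals of smooth projective hypersurfaces}, arXiv:1310.6710.

\bibitem{Pr} J.~P. Pridham, \emph{Deformation quantisation for $(-2)$-shifted symplectic structures}, arXiv:1809.11028.

\bibitem{Ra} R.~M. Range, \emph{Holomorphic functions and integral representations in several complex variables}, Springer, 1986.

\bibitem{Ta} J. Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. 1 (1957).

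\end{thebibliography}
\end{document}
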